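\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of Strong Convexity for\\ Smoothing in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order methods for extensive-form games need a strongly convex function on
each player's strategy space. Kroer, Waugh, K{\i}l{\i}n\c{c}-Karzan, and
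Sandholm showed that the dilated entropy on a treeplex $Q$, with any weights
obeying a certain nonlinear recurrence, has modulus $1$ in the $\ell_2$ norm and
modulus $1/M_Q$ in the $\ell_1$ norm, where $M_Q=\max_{q\in Q}\|q\|_1$. We show
that this is an instance of weak linear programming duality. The proof consists
of the Cauchy--Schwarz inequality and one transposition of the sequence-form
constraint matrix. It uses no induction, no mixed partial derivatives, and no
auxiliary regularizer. It applies to a larger class of weights, and it gives
the accompanying bound on the treeplex width with half the original constant.
\end{abstract}

\section{Introduction}

A two-player zero-sum extensive-form game (EFG) with perfect recall can be
written as a bilinear saddle-point problem over two polytopes called
\emph{treeplexes}. First-order methods (FOMs) such as the excessive gap
technique (EGT) of \citet{Nesterov05} solve it to accuracy $\epsilon$ in
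$O(1/\epsilon)$ iterations. The hidden constant is governed by the strong
convexity modulus of the distance-generating function (DGF) placed on each
treeplex. The usual DGF is the dilated entropy $\omega$, which has one weight
$\beta_j$ for each information set. The main theorems of \citet{Kroer17} bound
its modulus for all weights that satisfy a recurrence in $\beta$ and a companion
vector $\alpha$.

This paper gives a short proof of those theorems. Write the treeplex as
$Q=\{q\ge0: Eq=e\}$. The second derivative of $\omega$ at $q$, in a direction
$h$ along $Q$, is $\la\beta,Ea\ra$ with $a_i=h_i^2/q_i$. Cauchy--Schwarz gives
$Ea\ge0$, and the recurrence gives $\beta\ge\alpha$ and $E^\top\alpha\ge\one$.
Therefore
\[
  \la\beta,Ea\ra\;\ge\;\la\alpha,Ea\ra\;=\;\la E^\top\alpha,a\ra\;\ge\;\sum_i\frac{h_i^2}{q_i},
\]
and both moduli can be read off the right-hand side.

Section~\ref{sec:related} reviews earlier proofs and the ideas we take from
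them. Sections~\ref{sec:setup} and~\ref{sec:treeplexes} fix notation.
Section~\ref{sec:dgf} states and proves the main theorems and then bounds the
treeplex width. Section~\ref{sec:egt} derives the rate of EGT, and
Section~\ref{sec:conclusions} concludes. The appendix holds two complements on
which nothing else depends.

\section{Related work}\label{sec:related}

Treeplexes and dilated DGFs originate with \citet{Hoda10}, and \citet{Kroer15}
gave explicit moduli for the dilated entropy on general treeplexes. The theorems
reproved here are those of \citet{Kroer17}; see also the journal version
\citep{Kroer20}. The 2017 proof computes the full Hessian and then runs an
induction on depth. The induction carries an error term and minimizes a
quadratic in each coordinate. We replace all of this. We keep the last step,
which passes from $\sum_ih_i^2/q_i$ to the two norms.

The closest work, and the simplest earlier analysis we know of, is that of
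\citet{Farina21}. They construct one particular weight vector (the vector
$(M_j)$ of Fact~\ref{fact:M} below) and a second regularizer
$\sum_iw_iq_i\log q_i$ with all $w_i\ge1$. They prove that the two regularizers
agree on $Q$ and then use the diagonal Hessian of the second. Their weights also
avoid exponential growth in the depth. This argument does not by itself cover
the recurrence of \citet{Kroer17}, under which the coefficients $w_i$ can be
negative. The same paper has an inductive proof for the dilated entropy on the
more general scaled-extension domains.

\citet{Fan24} treat unit weights and a different norm, adapted to the tree. They
compare $\omega$ with dilated entropies of smaller weights, given by transition
kernels, and use that the difference is convex.

Our proof is indebted to both papers. Expanding the logarithm on $Q$ is the idea
behind the identity of \citet{Farina21}, and lowering the weights is the device
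of \citet{Fan24}. What we add is that the expanded entropy is the constraint
matrix $E$ applied to $(q_i\log q_i)_i$, and that the vector $\alpha$ in the
recurrence is already dual feasible for a best-response linear program of the
kind studied by \citet{Stengel96}. The two ideas then become the two
inequalities of weak duality. No weights, kernels, or second regularizer have to
be constructed, and the whole family of weights is handled at once.

\section{Problem setup}\label{sec:setup}

We consider the problem $\min_{x\in\cX}\max_{y\in\cY}\la x,Ay\ra$, where
$\cX,\cY$ are treeplexes. The \emph{residual} of a pair $(x,y)$ is
$\max_{y'\in\cY}\la x,Ay'\ra-\min_{x'\in\cX}\la x',Ay\ra$. Inequalities between
vectors are coordinatewise, $\one$ is the all-ones vector, and $\ri$ denotes
relative interior.

Let $\omega$ be continuous on a polytope $Q$ and smooth on $\ri Q$. It is
\emph{strongly convex with modulus $\varphi$} with respect to $\|\cdot\|$ if
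\begin{equation}\label{eq:sc}
  \la\nabla\omega(u)-\nabla\omega(v),u-v\ra\ge\varphi\|u-v\|^2
  \qquad\text{for all }u,v\in\ri Q.
\end{equation}
Write $\omega''(q;h)=\frac{d^2}{dt^2}\omega(q+th)\big|_{t=0}$. With $h=u-v$, the
left side of \eqref{eq:sc} equals $\int_0^1\omega''(v+th;h)\,dt$. So it suffices
to show that $\omega''(q;h)\ge\varphi\|h\|^2$ whenever $q\in\ri Q$ and $h$ is a
difference of two points of $Q$. The \emph{width} of $Q$ is
$\Omega=\max_Q\omega-\min_Q\omega$. It bounds the Bregman distance from the
minimizer of $\omega$ to any point of $Q$.

\section{Treeplexes}\label{sec:treeplexes}

A treeplex is built from simplexes by Cartesian products and branching. We use
its standard description by linear equations. The coordinates $1,\dots,n$ are
partitioned into nonempty blocks $\bbI_j$, one for each \emph{simplex}
$j\in S_Q$. Each simplex is either a \emph{root} or has a parent coordinate
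$p_j$ in another block, and the parent relation has no cycles. For $i\in\bbI_j$,
let $\cD_j^i=\{k:p_k=i\}$. With the convention $q_{p_j}=1$ at roots,
\[
  Q=\Big\{q\in\R^n_+:\ \sum_{i\in\bbI_j}q_i=q_{p_j}\ \text{ for all }j\in S_Q\Big\}
   =\{q\ge0:Eq=e\}.
\]
Here $e$ is the indicator vector of the roots, and $E$ and its transpose act by
\begin{equation}\label{eq:E}
  (Ez)_j=\begin{cases}
    \sum_{i\in\bbI_j}z_i & \text{if $j$ is a root},\\[2pt]
    \sum_{i\in\bbI_j}z_i-z_{p_j} & \text{otherwise},
  \end{cases}
  \qquad
  (E^\top\alpha)_i=\alpha_j-\sum_{k\in\cD_j^i}\alpha_k\quad(i\in\bbI_j).
\end{equation}
The relative interior of $Q$ consists of its strictly positive points, and all
coordinates of points of $Q$ are at most $1$. We set $M_Q=\max_{q\in Q}\|q\|_1$.

The remaining notation is not needed for the two main theorems. Let $Q_j$ be the
treeplex formed by $j$ and its descendants, and let $M_j=M_{Q_j}$. Let $d_j$ be
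the largest number of branchings on a downward path from $j$, so that $d_j=0$ if
$j$ has no children, and let $d_Q=\max_jd_j$. Let $M_{Q_j,r}$ be the largest
$\ell_1$ norm on $Q_j$ when only simplexes at most $r$ branchings below $j$ are
counted. Thus $1\le M_{Q_j,r}\le M_j$, and $M_{Q_j,d_j}=M_j$. Finally, let
$m=\max_j|\bbI_j|$.

\section{Strong convexity of dilated entropy functions}\label{sec:dgf}

\begin{definition}
The \emph{dilated entropy} on $Q$ with weights $\beta_j>0$ is
\[
  \omega(q)=\sum_{j\in S_Q}\beta_j\sum_{i\in\bbI_j}q_i\log\frac{q_i}{q_{p_j}},
\]
where terms with $q_i=0$ are zero.
\end{definition}

\citet{Kroer17} consider the weights that satisfy
\begin{equation}\label{eq:rec}
  \alpha_j=1+\max_{i\in\bbI_j}\sum_{k\in\cD_j^i}\frac{\alpha_k\beta_k}{\beta_k-\alpha_k},
  \qquad
  \beta_j=\alpha_j\ \text{ at roots},
  \qquad
  \beta_j>\alpha_j\ \text{ elsewhere}.
\end{equation}
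We need only a linear consequence of this recurrence.

\begin{definition}
The weights $\beta$ are \emph{admissible} if there is a vector $\alpha$ with
$\beta\ge\alpha$ and $E^\top\alpha\ge\one$.
\end{definition}

The condition $E^\top\alpha\ge\one$ is dual feasibility for the linear program
$M_Q=\max\{\la\one,q\ra:Eq=e,\ q\ge0\}$. The next two theorems contain
Theorems~1 and~2 of \citet{Kroer17}.

\begin{theorem}\label{th:l2}
On any treeplex $Q$, the dilated entropy with admissible weights, and in
particular with weights satisfying \eqref{eq:rec}, is strongly convex with
modulus $1$ in the $\ell_2$ norm.
\end{theorem}

\begin{theorem}\label{th:l1}
Under the same hypotheses, it is strongly convex with modulus $1/M_Q$ in the
$\ell_1$ norm.
\end{theorem}

\subsection{A preliminary fact}

\begin{fact}\label{fact:rec}
Weights satisfying \eqref{eq:rec} are admissible.
\end{fact}
\begin{proof}
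Clearly $\beta\ge\alpha$. For every non-root $k$ we have
$\frac{\alpha_k\beta_k}{\beta_k-\alpha_k}=\alpha_k+\frac{\alpha_k^2}{\beta_k-\alpha_k}\ge\alpha_k$.
Hence $\alpha_j\ge1+\sum_{k\in\cD_j^i}\alpha_k$ for all $i\in\bbI_j$, which by
\eqref{eq:E} says that $E^\top\alpha\ge\one$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{lemma}\label{le:main}
If $\beta$ is admissible, then
\begin{equation}\label{eq:main}
  \omega''(q;h)\ge\sum_{i=1}^n\frac{h_i^2}{q_i}
  \qquad\text{whenever $q\in\ri Q$ and $Eh=0$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $f(s)=s\log s$, applied to vectors coordinatewise. On $Q$ we have
$\sum_{i\in\bbI_j}q_i=q_{p_j}$, so the $j$-th inner sum in $\omega$ is
$\sum_{i\in\bbI_j}f(q_i)-f(q_{p_j})$. As $f(1)=0$, this means that
$\omega(q)=\la\beta,Ef(q)\ra$ on $Q$. Since $q+th\in Q$ for small $|t|$ and
$f''(s)=1/s$,
\[
  \omega''(q;h)=\la\beta,Ea\ra,\qquad\text{where } a_i=h_i^2/q_i\ge0.
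\]
We have $Ea\ge0$. At a root this is immediate, and at any other $j$ it is
Cauchy--Schwarz:
\[
  a_{p_j}=\frac{\big(\sum_{i\in\bbI_j}h_i\big)^2}{\sum_{i\in\bbI_j}q_i}\le\sum_{i\in\bbI_j}a_i.
\]
Therefore
$\la\beta,Ea\ra\ge\la\alpha,Ea\ra=\la E^\top\alpha,a\ra\ge\la\one,a\ra$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:l2} and~\ref{th:l1}]
A difference $h$ of two points of $Q$ satisfies $Eh=0$, so
Lemma~\ref{le:main} applies. The right side of \eqref{eq:main} is at least
$\|h\|_2^2$ because $q_i\le1$. By Cauchy--Schwarz it is also at least
$\|h\|_1^2/\|q\|_1\ge\|h\|_1^2/M_Q$.
\end{proof}

\subsection{Explicit weights and treeplex width}

The main theorems are now proved. We turn to the consequences that
\citet{Kroer17} draw for the explicit weights
\begin{equation}\label{eq:weights}
  \beta_j=2+\sum_{r=1}^{d_j}2^r(M_{Q_j,r}-1).
\end{equation}

\begin{fact}\label{fact:M}
For every $j$, $M_j=1+\max_{i\in\bbI_j}\sum_{k\in\cD_j^i}M_k$. Consequently, any
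weights with $\beta_j\ge M_j$ for all $j$ are admissible.
\end{fact}
\begin{proof}
A point of $Q_j$ consists of a probability vector $x$ on $\bbI_j$ and, for each
$i\in\bbI_j$ and $k\in\cD_j^i$, a point of $x_iQ_k$. For fixed $x$ its largest
possible $\ell_1$ norm is $\sum_ix_i\big(1+\sum_{k\in\cD_j^i}M_k\big)$.
Maximizing over $x$ gives the formula, and the formula shows that
$\alpha_j=M_j$ satisfies $E^\top\alpha\ge\one$.
\end{proof}

\begin{corollary}\label{co:weights}
With the weights \eqref{eq:weights}, the dilated entropy is strongly convex with
modulus $2/M_Q$ in the $\ell_1$ norm.
\end{corollary}
\begin{proof}
If $d_j=0$, then $\beta_j=2=2M_j$. Otherwise the term $r=d_j$ alone gives
$\beta_j\ge2+2(M_j-1)=2M_j$. So $\beta/2$ is admissible, and
Theorem~\ref{th:l1} applies to $\omega/2$.
\end{proof}

\begin{theorem}\label{th:width}
With the weights \eqref{eq:weights}, or any positive multiple of them, the width
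and the $\ell_1$ modulus satisfy $\Omega/\varphi\le M_Q^2\,2^{d_Q+1}\log m$.
\end{theorem}
\begin{proof}
Scaling does not change the ratio, so we use \eqref{eq:weights} itself. Then
$\beta_j\le2+(2^{d_j+1}-2)(M_j-1)\le2^{d_j+1}M_j$.

Fix $q\in Q$ and $d\ge0$. No simplex with $d_j=d$ lies below another such
simplex. For all of them at once, we may thus replace the part of $q$ in $Q_j$
by $q_{p_j}$ times a point of $Q_j$ of norm $M_j$. The result lies in $Q$, which
shows that $\sum_{j:d_j=d}q_{p_j}M_j\le M_Q$. Entropy on a simplex of at most
$m$ coordinates lies in $[0,\log m]$, so
\[
  0\le-\omega(q)\le\log m\sum_{j\in S_Q}\beta_jq_{p_j}
  \le M_Q\log m\sum_{d=0}^{d_Q}2^{d+1}\le M_Q\,2^{d_Q+2}\log m.
\]
Divide by the modulus $\varphi=2/M_Q$ from Corollary~\ref{co:weights}.
\end{proof}

Corollary~\ref{co:weights} and Theorem~\ref{th:width} are Corollary~1 and
Theorem~3 of \citet{Kroer17}, each improved by a factor of two.

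\section{EGT on extensive-form games}\label{sec:egt}

Give both players the $\ell_1$ norm, so that the operator norm of $A$ is
$\|A\|=\max_{i,j}|A_{ij}|$. By \citet[Theorem~6.3]{Nesterov05}, EGT run with DGFs
of moduli $\varphi_\cX,\varphi_\cY$ and widths $\Omega_\cX,\Omega_\cY$ has
residual at most
\[
  \frac{4\|A\|}{t+1}\sqrt{\frac{\Omega_\cX\Omega_\cY}{\varphi_\cX\varphi_\cY}}
\]
after $t\ge1$ iterations. Substituting Theorem~\ref{th:width} gives the
following, where $m$ is now the largest simplex size in either treeplex.

\begin{theorem}\label{th:rate}
With the weights \eqref{eq:weights} on $\cX$ and $\cY$, the $t$-th iterate of
EGT ($t\ge1$) has residual at most $\epsilon$ as soon as
\[
  t+1\ \ge\ \frac{2\max_{i,j}|A_{ij}|\,\sqrt{M_\cX^2\,2^{d_\cX+2}\,M_\cY^2\,2^{d_\cY+2}}\,\log m}{\epsilon}.
\]
\end{theorem}

Theorem~4 of \citet{Kroer17} displays this expression with leading constant $1$.
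That display omits the factor $4$ in Nesterov's bound: their argument yields the
constant $4$, and ours yields $2$.

\section{Conclusions}\label{sec:conclusions}

The dilated entropy is strongly convex, with the moduli found by
\citet{Kroer17}, as soon as its weights dominate a dual feasible solution of the
linear program defining $M_Q$. The tree enters the proof only through the matrix
$E$. Appendix~\ref{app:tight} shows that the argument gives up nothing on the
way to \eqref{eq:main}: when every simplex has at least two coordinates, the
admissible weights are exactly those for which that inequality holds.

\appendix
\section{Complements to Lemma~\ref{le:main}}

\subsection{Admissibility is necessary}\label{app:tight}

\begin{proposition}
If \eqref{eq:main} holds, then $\beta_j\ge M_j$ for every $j$ with
$|\bbI_j|\ge2$.
\end{proposition}
\begin{proof}
With $f(s)=s\log s$, inequality \eqref{eq:main} says that
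$g(q)=\omega(q)-\sum_if(q_i)$ is convex on $\ri Q$, and hence on $Q$ by
continuity. By Fact~\ref{fact:M} there is a $0/1$ point $u\in Q$ with
$u_{p_j}=1$ and with $M_j$ ones in $Q_j$. Let $v\in Q$ be a $0/1$ point that
agrees with $u$ outside $Q_j$ and selects a different coordinate of $\bbI_j$.
Say $v$ has $N$ ones in $Q_j$. The two supports are disjoint within $Q_j$, and on
the segment between $u$ and $v$ only simplex $j$ contributes to $\omega$. Hence
\[
  g\big(tu+(1-t)v\big)=(\beta_j-M_j)f(t)+(\beta_j-N)f(1-t).
\]
Convexity gives $\frac{\beta_j-M_j}{t}+\frac{\beta_j-N}{1-t}\ge0$ for $0<t<1$.
Letting $t\to0$ shows that $\beta_j\ge M_j$.
\end{proof}

\subsection{Directions that leave the treeplex}

Under \eqref{eq:rec}, Lemma~2 of \citet{Kroer17} gives the inequality in
\eqref{eq:main} for all $h\in\R^n$, with $\omega$ extended to the positive
orthant by its defining formula. Strong convexity on $Q$ does not involve these
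extra directions, but they can also be handled without induction. Let
$q\in\ri Q$, $z_i=h_i/q_i$, and $a_i=q_iz_i^2$, with $z_{p_j}=0$ at roots.
Differentiating each term of $\omega$ twice along $h$ gives
\[
  \omega''(q;h)=\sum_{j\in S_Q}\beta_j\sum_{i\in\bbI_j}q_i(z_i-z_{p_j})^2.
\]
For a non-root $j$, put $c_j=\alpha_j\beta_j/(\beta_j-\alpha_j)$. Then
$\beta_j(x-y)^2\ge\alpha_jx^2-c_jy^2$ for all real $x,y$, because the difference
is $\big((\beta_j-\alpha_j)x-\beta_jy\big)^2/(\beta_j-\alpha_j)$. This is the
completed square of \citet{Kroer17}. Apply it to every non-root term, and use
$\sum_{i\in\bbI_j}q_i=q_{p_j}$ together with $\beta_j=\alpha_j$ at roots. By
\eqref{eq:rec},
\[
  \omega''(q;h)\ge\sum_{j\in S_Q}\sum_{i\in\bbI_j}\Big(\alpha_j-\sum_{k\in\cD_j^i}c_k\Big)a_i
  \ge\sum_{i=1}^n\frac{h_i^2}{q_i}.
\]
Thus the fractions in \eqref{eq:rec} serve only to control directions that leave
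$Q$, which is why Section~\ref{sec:proofs} could discard them.

\end{document}
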